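# Exact Energy Spectrum of Spontaneous Quantum Turbulence and Thermal Quenches with an Arbitrarily Wide Kolmogorov Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Bose gas quenched through condensation find an incompressible kinetic energy spectrum that obeys Kibble-Zurek scaling and follows the Kolmogorov law over at most a decade. We derive this spectrum from the two-dimensional stochastic projected Gross-Pitaevskii equation, exactly in the weak-noise limit at fixed damping, for a general class of monotone ramps. For a linear ramp we obtain the Kibble-Zurek scaling function with its amplitude, and prove that its $k^{-5/3}$ segment is a crossover of bounded width. We then construct thermal quenches that yield $k^{-5/3}$ over any prescribed number of decades. Finally, a sharp bound valid for the whole class limits the incompressible flow at every scale to about one quantum of circulation.

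---

The $k^{-5/3}$ energy spectrum is the most widely used signature of turbulence [1]. In a superfluid it is sought in the incompressible part of the density-weighted velocity, which carries the flow of the quantized vortices [2]. Such vortices need not be stirred in. The Kibble-Zurek mechanism (KZM) produces them whenever a Bose-Einstein condensate (BEC) forms in finite time [3].

Shinn, Massaro, Thudiyangal, and del Campo proposed that the resulting state exhibits *spontaneous quantum turbulence* (SQT) [4]. Simulating linear quenches of duration $\tau_Q$, they fitted the Kolmogorov exponent over a window of at most a decade. They also collapsed the spectra with the ansatz $E_i(k)=\tau_Q^{-3/4}F(k\tau_Q^{1/4})$, leaving $F$ undetermined. The circulation statistics of this state have since been studied [5], and a Kolmogorov-like segment has been measured in polariton condensates containing one to three vortices [6]. These works leave open whether the $k^{-5/3}$ window can be made wide. The question matters because even a single vortex has a spectrum that bends from $k^{-1}$ to $k^{-3}$ [7].

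Several ingredients of an analytical theory are available. The early growth of the condensate is Gaussian, and saturation is delayed by a logarithm of the noise strength [8]. Kawasaki, Yalabik, and Gunton described saturation as a local nonlinear map of a Gaussian field [9], a picture that Hairer, Lê, and Rosati proved for the real Allen-Cahn equation [10]. The charge correlations of the zeros of a Gaussian field are classical [11]. Incompressible spectra of random waves have also been examined in wave turbulence, through an auxiliary field of uniform density, and in optics [12].

In this Letter, we build on these ideas to derive the spectrum of SQT from the nonlinear stochastic dynamics, keeping the density weighting exactly. We find $F$ and show that a linear quench has no wide Kolmogorov range in the weak-noise limit, whereas a suitable accelerating quench does. The longer proofs are in the End Matter and the Supplementary Material.

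*Weak-noise dynamics of the BEC transition—* We use the model of Ref. [4], the stochastic projected Gross-Pitaevskii equation [13] in a periodic square of side $L$. It has coupling $g$, damping $\gamma>0$, and temperature $T$, with $\hbar=m=k_B=1$. Given a length $\ell$, we measure distances in units of $\ell$, times in $\ell^2/\gamma$, and the chemical potential in $\ell^{-2}$. The field $\psi=\sqrt g\,\ell\,\Psi_{\mathcal C}$ then obeys

$$
d\psi=c\,\mathcal P\big[(\tfrac12\nabla^2+\mu(t)-|\psi|^2)\psi\big]dt+\sqrt{2\epsilon}\,d\xi,\qquad \psi(t_0)=0. \tag{1}
$$

Here $c=1+i/\gamma$ and $\epsilon=gT\ell^2$. The projector $\mathcal P$ retains the modes $|\mathbf k|\le K$, and each is driven by an independent complex Wiener process of unit rate.

We place $t=0$ at the onset of saturation, and write $\mu_*=\mu(0)$ and $M(t)=\int_0^t\mu\,dt'$. Noise injected at time $-\sigma$ is amplified with the weight

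$$
d\nu(\sigma)=\frac{2\epsilon}{\mu_*}\,e^{-2M(-\sigma)}\,d\sigma,\qquad 0\le\sigma\le|t_0|. \tag{2}
$$

By the *weak-noise limit* we mean a sequence of quenches with $\gamma$ fixed, $\mu_*\to\infty$, and $L\to\infty$ at any rate. We require, for some constants $\sigma_0,\kappa,C>0$:

- **(A1)** $\mu(t)$ is nondecreasing, and $|\mu(t)/\mu_*-1|\le C|t|$ for $|t|\le\sigma_0$.
- **(A2)** $K^2\ge\mu_*$, while $K$ and $|t_0|$ are at most $e^{o(\mu_*)}$.
- **(A3)** $\nu[0,\sigma_0]\le e^{-\kappa\mu_*}$, and $\nu$ converges weakly to a finite measure $\nu_\infty$ with $\int d\nu_\infty/(4\pi\sigma)=1$.

The normalization says that, without interactions, the mean density would reach $\mu_*$ at $t=0$. We verify these conditions for both protocols below, where $\mu_*$ is of order $\ln(1/T)$. The ramp enters the results only through the correlation function of the amplified noise,

$$
G(r)=\int e^{-r^2/4\sigma}\,\frac{d\nu_\infty(\sigma)}{4\pi\sigma}. \tag{3}
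$$

*Exact incompressible energy spectrum—* The density-weighted velocity is $\mathbf u[\psi]=\mathrm{Im}(\bar\psi\nabla\psi)/|\psi|$, and $\mathbf u_i$ is its solenoidal part. The spectrum $E_i(k)$ is the distribution of the mean energy $\frac12\langle\int|\mathbf u_i|^2d^2r\rangle$ over wave numbers. We label the stages of saturation by the gain $a=e^{2\mu_*t}$ and define

$$
b_n(a)=n\int_0^\infty e^{-\lambda/2a}I_0\!\Big(\frac{\lambda}{2a}\Big)\frac{\lambda^{n-1}\,d\lambda}{(1+\lambda)^{n+1}},\qquad 
D_a(z)=\sum_{n\ge1}b_n^2\,z^{n-1}. \tag{4}
$$

Here and below, $I_0$ and $J_1$ are Bessel functions and $\mathrm E_1$ is the exponential integral. Each $b_n$ increases from $0$ to $1$ with $a$.

**Theorem 1.** Fix $a>0$. In the weak-noise limit, at the time $t=(\ln a)/2\mu_*$,

$$
\frac{\langle|\psi|^2\rangle}{\mu_*}\to1-\frac{e^{1/a}\,\mathrm E_1(1/a)}{a}, \tag{5}
$$

$$
\frac{E_i(k)}{\mu_*L^2}\to F_a(k)=\frac12\int_0^\infty G'(r)^2\,D_a\big(G(r)^2\big)\,J_1(kr)\,dr. \tag{6}
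$$

The convergence in Eq. (6) holds after integration over any shell $k_1<k\le k_2$, with $0\le k_1<k_2\le\infty$.

In physical units, Eq. (6) reads

$$
E_i(k)\simeq\rho_*L^2\ell^{-1}F_a(k\ell),\qquad \rho_*=\mu(0)/g. \tag{7}
$$

Reference [4] reads the equilibration time off the shape of the growth curve. Applied to Eq. (5), such a rule selects a pure number $a$. We do not need its value, since our results hold for every $a$. As $a\to\infty$ the density becomes uniform and $D_a(z)\to1/(1-z)$. Equation (6) then reduces to the transform of the known charge correlation function of point vortices [11].

*Kibble-Zurek scaling function of a linear quench—* In physical units, let $\mu$ rise linearly from $\mu_i<0$ to $\mu_f>0$, and set $\tau=\tau_Q/(\mu_f-\mu_i)$. Define $\Lambda>1$ and $\ell$ by

$$
\Lambda e^{-\Lambda}=gT\sqrt{\frac{\gamma\tau}{4\pi}},\qquad \ell^2=2\sqrt{\gamma\tau\Lambda}. \tag{8}
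$$

We put the time origin $\sqrt{\tau\Lambda/\gamma}$ after the crossing of $\mu=0$, so that $\rho_*=g^{-1}\sqrt{\Lambda/\gamma\tau}$. We keep $g,\gamma,\mu_i,\mu_f$ and the cutoff energy fixed, and let $T\to0$ with

$$
\tau_Q\gg\ln(1/T)\gg\ln\tau_Q,\qquad L\gg\ell .
$$

Then $\Lambda\sim\ln(1/T)$, and the allowed quench times span arbitrarily many decades.

In the units of Eq. (1), $\mu(t)=2\Lambda(1+2t)$ and $d\nu=4\sqrt{\pi\Lambda}\,e^{-4\Lambda(\sigma-1/2)^2}d\sigma$. Thus (A1)–(A3) hold, $\nu_\infty$ is a mass $2\pi$ at $\sigma=1/2$, and $G=e^{-r^2/2}$.

**Theorem 2.** For the linear quench,

$$
F_a(q)=\frac q8\sum_{n\ge1}\frac{b_n(a)^2}{n^2}\,e^{-q^2/4n}, \tag{9}
$$

and the total incompressible energy is

$$
E_i\simeq\frac{L^2(\mu_f-\mu_i)}{8g\gamma\,\tau_Q}\;e^{1/a}\,\mathrm E_1(1/a). \tag{10}
$$

If $q^{5/3}F_a(q)$ varies by at most a factor $\Delta$ on $[q_1,q_2]$, then $q_2/q_1\le C\Delta^{9/4}$, where $C$ is an absolute constant, independent of $a$.

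Equations (7)–(9) prove the collapse proposed in Ref. [4], since $\ell\propto(\tau_Q\Lambda)^{1/4}$ and $\rho_*/\ell\propto\tau_Q^{-3/4}\Lambda^{1/4}$. They also fix its shape and amplitude. The logarithms cancel in Eq. (10), which is independent of temperature.

The scaling function is proportional to $q$ for $q\ll1$, and

$$
F_a(q)\simeq\frac1{2q}\quad(1\ll q\ll\sqrt a),\qquad F_a(q)\simeq\frac a{2q^3}\quad(q\to\infty). \tag{11}
$$

The compensated spectrum $q^{5/3}F_a$ therefore has a maximum, at which the local slope of $F_a$ is exactly $-5/3$. A fit around that point returns the Kolmogorov exponent. However, separating the core size $\ell/\sqrt a$ from the intervortex distance, of order $\ell$, widens only the $k^{-1}$ range.

*Kolmogorov scaling over an arbitrarily wide range—* A linear ramp selects a single length. To imprint many, we let $\mu$ rise as the inverse of the time left before a pole, and stop it at $\mu_*$.

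Fix $0<H<1$, $0<\sigma_1<1$, and $\eta_0\ge0$, and set $\eta=\eta_0/\ln(1/\sigma_1)$. Let $y=-t-\sigma_1$ be the time left before the pole. The quench starts at $y=1$ and follows

$$
\mu=\min\Big\{\mu_*,\ \frac{H\,y^{H-1}}{2(y^H+\eta)}-\frac12\Big\}\quad(0<y\le1),\qquad \mu=\mu_*\quad(y\le0). \tag{12}
$$

This ramp is spatially uniform and monotone, and it starts in the normal phase. Its final value is matched to the temperature by Eq. (17) below, which gives $\mu_*\sim\ln(1/\epsilon)/2\sigma_1$. Define

$$
\mathcal N_0=\eta_0+\int_0^1y^{H-1}e^{-y}dy,\qquad p=1-\frac{\eta_0}{\mathcal N_0},\qquad A_H=\frac{\Gamma(1-H)^2\,\Gamma(2H)}{2\mathcal N_0^2\,\Gamma(2-2H)}.
$$

**Theorem 3.** The ramp (12) satisfies (A1)–(A3) as $T\to0$. When subsequently $\sigma_1\to0$, its spectrum $F_a(k)$ converges to a function $F^0_a(k)$, uniformly in $a$ and on bounded intervals of $k$. For $k\to\infty$,

$$
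F_a^0(k)\sim A_H\,k^{1-4H}\times
\begin{cases}D_a(p^2),&\eta_0>0,\\[2pt] \tfrac12aH\ln k,&\eta_0=0.\end{cases} \tag{13}
$$

For $\eta_0>0$, the ratio of the two sides tends to one uniformly in $a\ge1$.

The choice $H=2/3$, $\eta_0>0$ gives a pure Kolmogorov law. Given a number of decades $d$ and a tolerance, one first takes $k_0$ large, then $\sigma_1$ small, and then $T$ small and $L$ large. The spectrum of Eq. (1), binned in any fixed set of shells, then agrees with $k^{-5/3}$ within that tolerance on $[k_0,10^dk_0]$. The same $k_0$ and $\sigma_1$ serve for all $a\ge1$, so the law persists as the density becomes uniform.

For $\eta_0=0$ the protocol is a plain hyperbola, capped at its final value. In physical units, with the pole at $t_p$,

$$
\mu(t)=\frac1{3\gamma(t_p-t)}-\frac1{2\ell^2},
$$

and the spectrum is $k^{-5/3}\ln k$. Varying $H$ gives every spectral exponent strictly between $-3$ and $1$.

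*Universal bound on the spectrum—* The slope of the spectrum can thus be designed, but its size is limited.

**Theorem 4.** For every quench satisfying (A1)–(A3), and all $a$ and $k$,

$$
F_a(k)\le\frac k8\sum_{n\ge1}\frac{b_n^2}{n^2}\le\frac{\pi^2}{48}\,k. \tag{14}
$$

The constant is optimal, since Eq. (9) attains it as $k\to0$ and $a\to\infty$.

To prove this, note that $G$ in Eq. (3) is an average of $e^{-z}$ with $z=r^2/4\sigma$, and $-rG'$ is the same average of $2ze^{-z}$. Concavity of $-x\ln x$ gives $-rG'\le-2G\ln G$. Using $|J_1(x)|\le x/2$,

$$
F_a(k)\le\frac k4\int_0^\infty rG'^2D_a(G^2)\,dr\le\frac k2\int_0^1(-G\ln G)\,D_a(G^2)\,dG ,
$$

and termwise integration yields Eq. (14).

In physical units, the part of $\mathbf u_i/\sqrt{\rho_*}$ with wave numbers below $k$ therefore has a root-mean-square value of at most $(\pi/\sqrt{48})\,\hbar k/m$. Eddies of size $1/k$ typically carry at most about one quantum of circulation, whatever the ramp.

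*Discussion and conclusion—* We have obtained the incompressible spectrum of a newborn BEC in the weak-noise limit. For a linear quench, the result establishes the Kibble-Zurek collapse and identifies the Kolmogorov segment as a crossover. For an accelerating quench, it extends Kolmogorov scaling to arbitrarily many decades. That exponent is set during linear amplification, when the modes exchange no energy, and it can be tuned continuously. A $k^{-5/3}$ spectrum in a newborn condensate, however wide, is therefore not sufficient evidence of a cascade.

These results are asymptotic. Our error bounds decay as a power of $1/\ln(1/T)$, with constants that grow as $\gamma\to0$. The pure power law with $\eta_0>0$ is an existence result, since its corrections vanish only logarithmically in $\sigma_1$. We also do not treat the later stage in which vortices move and annihilate.

The simulations of Ref. [4] use $\gamma=0.03$. At $\tau_Q=350$, Eq. (8) gives $\Lambda\approx2.5$ for $T=1$ and $\Lambda\approx18$ for $T=10^{-6}$. Our theorems neither control these parameters nor contradict the fits reported there. Still, Eq. (10) has the right magnitude: it gives $\tau_QE_i\approx(1.5\text{–}3.0)\times10^5$ for $10\le a\le100$, while the fit at $T=10^{-6}$ is $E_i\approx2.0\times10^5\,\tau_Q^{-0.97}$ [4]. Whether a true cascade develops at weak damping and fixed temperature remains open.

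## End Matter

*Properties of the coefficients—* We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants. The function $\beta(x)=e^{-x/2}I_0(x/2)$ decreases from $\beta(0)=1$ and behaves as $(\pi x)^{-1/2}$ at infinity.

By Eq. (4), $b_n$ is the average of $\beta(\lambda/a)$ under the distribution function $[\lambda/(1+\lambda)]^n\ge e^{-n/\lambda}$. Hence $b_n\ge e^{-n/\lambda}\beta(\lambda/a)$ for every $\lambda>0$. Under the same distribution, the mean of $\lambda^{-1/2}$ is $\sqrt\pi\,\Gamma(n-\frac12)/[2\Gamma(n)]$. It follows that

$$
b_n^2\asymp\frac a{a+n},\qquad b_n\to1\ \ (n/a\to0),\qquad b_n^2\sim\frac a{4n}\ \ (n\to\infty). \tag{15}
$$

In particular, $D_a(z)\le1/(1-z)$, and $D_a(z)\sim\frac a4\ln\frac1{1-z}$ as $z\to1$.

*Proof of Theorem 2—* Equation (9) follows from Eq. (6) and

$$
\int_0^\infty r^2e^{-\lambda r^2}J_1(kr)\,dr=\frac k{4\lambda^2}\,e^{-k^2/4\lambda}. \tag{16}
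$$

Its integral over $q$ is $\frac14\sum_nb_n^2/n=\frac14e^{1/a}\mathrm E_1(1/a)$, by Eq. (S8) below. Since $\rho_*/\ell^2=1/(2g\gamma\tau)$, this gives Eq. (10). For large $q$, Eq. (9) is a Riemann sum in $n/q^2$, and Eq. (15) gives Eq. (11).

To bound the Kolmogorov window, put $x=1+q^2$. Then

$$
\frac{F_a(q)}q\asymp\sum_{n\ge1}\frac{a\,e^{-x/4n}}{(a+n)\,n^2}.
$$

The terms with $n\ge x$ sum to $\asymp a/[x(a+x)]$. For $n<x$ we use $a/(a+n)\le(x/n)\,a/(a+x)$ and $n^{-3}e^{-x/4n}\le Cx^{-3}$, so these terms contribute at most the same order. Thus, uniformly in $a$ and $q$,

$$
F_a(q)\asymp\frac{a\,q}{(1+q^2)(1+a+q^2)}.
$$

Up to absolute constants, $q^{5/3}F_a$ grows at least as $q^{2/3}$ below $q=\sqrt{1+a}$, and decays as $q^{-4/3}$ above it. The parts of $[q_1,q_2]$ on the two sides therefore span ratios of at most $C\Delta^{3/2}$ and $C\Delta^{3/4}$. Their product gives the claim. ∎

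*Proof of Theorem 3—* We check the hypotheses, take $\sigma_1\to0$, and then extract the large-$k$ behavior.

**Hypotheses.** Condition (A1) holds with $\sigma_0=\sigma_1/2$. For (A2) we may take $K^2=5\mu_*$, the cutoff used in Ref. [4].

Let $U(y)=(y^H+\eta)e^{-y}$ and $\mathcal N=\int_0^1U\,dy/(y+\sigma_1)$. The ramp follows $2\mu=U'/U$ until it reaches $\mu_*$ at $y=y_*$, and $y_*\to0$ as $\mu_*\to\infty$. We fix $\mu_*$ by

$$
\epsilon=\frac{2\pi\mu_*}{\mathcal N}\,U(y_*)\,e^{-2\mu_*(\sigma_1+y_*)}. \tag{17}
$$

The right side is continuous in $\mu_*$ and tends to zero, so a large solution exists for every small $\epsilon$.

With $\sigma=y+\sigma_1$, the density of $\nu$ is $4\pi U(y)/\mathcal N$ for $y\ge y_*$. For $y<y_*$ it is $4\pi U(y_*)e^{2\mu_*(y-y_*)}/\mathcal N$. Hence (A3) holds, with

$$
G(r)=\frac1{\mathcal N}\int_0^1\frac{(y^H+\eta)\,e^{-y}}{y+\sigma_1}\,e^{-r^2/4(y+\sigma_1)}\,dy .
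$$

**The limit $\sigma_1\to0$.** We have $\mathcal N\to\mathcal N_0$ and, for $r>0$,

$$
G(r)\to G_0(r)=\frac1{\mathcal N_0}\int_0^1y^{H-1}e^{-y-r^2/4y}\,dy,\qquad G_0(0^+)=p .
$$

Define $F^0_a$ by Eq. (6) with $G_0$ in place of $G$. On $r\ge r_0>0$, both $G$ and $G'$ converge under a Gaussian bound, and $G$ stays away from one. This part of Eq. (6) converges uniformly in $a$ and $k$.

The part $r<r_0$ is at most $\frac k4\int_0^{r_0}(rB'^2/B)\,dr$ in absolute value, where $B=1-G$. Split $B=B_1+B_2$ according to the terms $y^H$ and $\eta$. Each $B_j$ is a positive mixture of the functions $1-e^{-r^2/4\sigma}$, so $rB_j'\le2B_j$. Direct integration also gives $B_1\le Cr^{2H}$ and $rB_2'\le2\eta/\mathcal N$. By the Cauchy-Schwarz inequality, $B'^2/B\le B_1'^2/B_1+B_2'^2/B_2$. Therefore

$$
\int_0^{r_0}\frac{rB'^2}B\,dr\le2B_1(r_0)+2\int_0^1\min\Big(1,\frac{\eta}{\mathcal NB_2}\Big)dB_2\le C\Big(r_0^{2H}+\eta\ln\frac1\eta\Big).
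$$

The $\eta$ term is absent when $\eta_0=0$, and in the corresponding bound for $G_0$. Sending $\sigma_1\to0$ and then $r_0\to0$ proves the stated convergence.

**Large $k$.** Both $G_0$ and $-G_0'/r$ are completely monotone functions of $x=r^2$, and $D_a$ has positive coefficients. By Bernstein's theorem [14], there is a positive measure $\varrho$ with

$$
Q(x):=\frac{G_0'^2}{r^2}\,D_a(G_0^2)=\int e^{-\lambda x}\,d\varrho(\lambda).
$$

As $x\to0$, we have $-G_0'/r\sim\Gamma(1-H)(x/4)^{H-1}/(2\mathcal N_0)$. When $\eta_0=0$, $1-G_0$ is moreover asymptotic to a multiple of $x^H$. Thus

$$
Q(x)\sim Q_0\,x^{-\alpha}\mathcal L(1/x),\qquad \alpha=2-2H,\qquad Q_0=\frac{4^{\alpha-1}\,\Gamma(1-H)^2}{\mathcal N_0^2},
$$

where $\mathcal L=D_a(p^2)$ for $\eta_0>0$, and $\mathcal L(\lambda)=\frac14aH\ln\lambda$ for $\eta_0=0$. Since $\mathcal L$ is slowly varying, Karamata's Tauberian theorem [14] gives

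$$
\varrho[0,\lambda]\sim \frac{Q_0\,\lambda^\alpha\mathcal L(\lambda)}{\Gamma(1+\alpha)}\qquad(\lambda\to\infty).
$$

Put $\varphi(z)=z^{-2}e^{-1/4z}$. Equation (16) and an integration by parts yield

$$
F^0_a(k)=-\frac1{8k^3}\int_0^\infty\varphi'(z)\,\varrho[0,k^2z]\,dz\sim\frac{4^{2-\alpha}Q_0\,\Gamma(2-\alpha)}{8\,\Gamma(\alpha)}\,k^{2\alpha-3}\mathcal L(k^2).
$$

Dominated convergence applies because $\alpha<2$. This is Eq. (13).

For $\eta_0>0$ the argument includes $a=\infty$. Each term of $D_a$ contributes positively, by Eq. (16), so $k^{4H-1}F_a^0(k)$ is nondecreasing in $a$. Its limit is continuous and positive on $1\le a\le\infty$, so the convergence is uniform there. ∎

## Supplementary Material

We prove Theorem 1 by following the field through linear growth and saturation, in the spirit of Refs. [9,10], and then computing the spectrum of the saturated field. Equation (1) has no maximum principle, so we use energy estimates, which are uniform in the volume.

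Write $\|f\|_p^p=\langle L^{-2}\int|f|^p\rangle$, $\|f\|=\|f\|_2$, and $N(z)=|z|^2z$. Put $\delta=1/\mu_*$. Constants may depend on $\gamma$, $a$, and the constants in (A1)–(A3), but not on $\mu_*$, $K$, or $L$.

After reducing $\sigma_0$, we may assume $\mu\ge\mu_*/2$ for $|t|\le\sigma_0$. Then (A3) gives $2\epsilon\sigma_0\le\mu_*e^{-\kappa\mu_*}$. By (A2), $\epsilon$ times any power of $K$ and $|t_0|$ is exponentially small in $\mu_*$. Equation (1) is finite dimensional with a dissipative cubic term, so its solution is global and has all moments.

We use the inequality $|N(v+h)-N(v)-N(h)|\le3|v|^2|h|+3|v||h|^2$. Since $\mathrm{Re}\,c=1$, it implies

$$
-\mathrm{Re}\big\{c\bar h\,[N(v+h)-N(v)]\big\}\le-\tfrac12|h|^4+C|v|^2|h|^2\le C'|v|^3|h| . \tag{S1}
$$

### I. Linear growth of the condensate

Let $\phi$ solve Eq. (1) without the cubic term, with the same noise. It is a homogeneous circular Gaussian field. For $t\le0$, its mode occupations are

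$$
\langle|\phi_{\mathbf k}(t)|^2\rangle=\mu_*e^{2M(t)}\int_{\sigma\ge|t|}e^{-k^2(\sigma-|t|)}\,d\nu(\sigma). \tag{S2}
$$

For $h=\psi-\phi$, Eq. (S1) gives $\frac12\frac d{dt}\|h\|^2\le\mu\|h\|^2+C\|\phi\|_6^3\|h\|$. Since $\|\phi\|_6^3=\sqrt6\,\|\phi\|^3$,

$$
e^{-M(t)}\|\psi-\phi\|\le C\int_{t_0}^te^{-M}\|\phi\|^3\,dt' . \tag{S3}
$$

For $t'\le-\sigma_0/2$, Eq. (S2) gives $\|\phi\|^2\le CK^2\mu_*e^{2M}$. This is exponentially small if $\mu(t')\ge0$, because then $M\le-\mu_*\sigma_0/4$. If $\mu(t')<0$, no mode has yet been amplified and $\|\phi\|^2\le C\epsilon K^2|t_0|$. In both cases $e^{-M}\|\phi\|\le CK\sqrt{\mu_*}$, so these times contribute an exponentially small amount to Eq. (S3).

For $-\sigma_0/2\le t'\le0$, (A2) and (A3) give $\|\phi\|^2\le C\mu_*e^{2M}$. These times contribute at most $C\sqrt{\mu_*}\,e^{2M(t)}$.

We stop at $t_m=\delta s_m$ with $s_m=\ln\delta$, where $M(t_m)=s_m+o(1)$. Defining $Z=e^{-cs_m}\phi(t_m)/\sqrt{\mu_*}$, we obtain

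$$
\big\|\psi(t_m)/\sqrt{\mu_*}-e^{cs_m}Z\big\|\le C\delta^3 . \tag{S4}
$$

The occupations of $Z$ converge locally uniformly to $\int e^{-k^2\sigma}d\nu_\infty$. They vanish for $k>K$ and are bounded by $C(e^{-k^2\sigma_0/2}+e^{-\kappa\mu_*})$. The covariance of $Z$ therefore converges to $G$, together with all its derivatives. In particular, each moment of $Z$, $\nabla Z$, and $\nabla^2Z$ stays bounded.

### II. Nonlinear saturation

Set $s=\mu_*t$, $w=\psi/\sqrt{\mu_*}$, and $\tilde\mu=\mu/\mu_*=1+O(\delta|s|)$. We work on $s_m\le s\le s_a=\frac12\ln a$. The drift of $w$ is $c\mathcal P[\frac\delta2\nabla^2w+\tilde\mu w-N(w)]$. We compare $w$ with

$$
v=\Phi(e^{cs}Z),\qquad\Phi(z)=z\,(1+|z|^2)^{-c/2},
$$

which solves $\partial_sv=c[v-N(v)]$ and satisfies $|v|\le1$. The first two derivatives of $\Phi$ are bounded, so $\|\nabla^2v\|+\|\nabla^2N(v)\|\le Ce^s$.

**The projector.** Let $\tilde v=\chi(-i\nabla/K)v$, where $0\le\chi\le1$ is smooth, equals one on the disk of radius $1/2$, and vanishes outside the unit disk. The kernel of this multiplier has uniformly bounded $L^1$ norm. Hence $|\tilde v|\le C$ and $\|\tilde v\|_p\le C_pe^s$.

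Since $K^2\ge\mu_*$, both $\|(1-\chi)f\|$ and $\|(1-\mathcal P)f\|$ are at most $4\delta\|\nabla^2f\|$. The drift evaluated at $\tilde v$, minus $\partial_s\tilde v$, is

$$
R=c\Big\{\tfrac\delta2\nabla^2\tilde v+(\tilde\mu-1)\tilde v-\mathcal P[N(\tilde v)-N(v)]-(\mathcal P-\chi)N(v)\Big\},
$$

and so $\|R\|\le C\delta(1+|s|)e^s$.

**Mean-square error.** Now let $h=w-\tilde v$. Then $\mathcal Ph=h$, and $\|h(s_m)\|\le C\delta^2$ by Eq. (S4) and $|\Phi(z)-z|\le C|z|^3$. Itô's formula and Eq. (S1) give

$$
\tfrac12\tfrac d{ds}\|h\|^2+\tfrac\delta2\|\nabla h\|^2+\tfrac12\|h\|_4^4\le\tilde\mu\|h\|^2+C\|\tilde vh\|^2+\|R\|\|h\|+C\epsilon K^2. \tag{S5}
$$

Let $Y=(\|h\|^2+\delta^4)^{1/2}$. Because $\tilde v$ is bounded, there is a constant $C_1\ge1$ with

$$
Y'\le C_1Y+C\delta(1+|s|)e^s. \tag{S6}
$$

At early times we need a better growth rate. Where $|\tilde v|^2\le e^s$, the term $C|\tilde vh|^2$ is at most $Ce^s|h|^2$. Elsewhere we use the last bound in Eq. (S1), together with $|\tilde v|^3\le e^{-js}|\tilde v|^{3+2j}$. For any fixed $j$, this gives

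$$
Y'\le(\tilde\mu+Ce^s)Y+C_je^{(3+j)s}+C\delta(1+|s|)e^s .
$$

Take $j\ge8C_1$ and integrate up to $s_1=(\ln\delta)/8C_1$, to find $Y(s_1)\le C\delta\ln^2\delta$. From there, Eq. (S6) loses at most a factor $C\delta^{-1/8}$. Hence $\|h\|\le C\delta^{3/4}$ on $[s_1,s_a]$.

**Gradient error.** Let $\mathcal H=\frac\delta4\|\nabla h\|^2+\frac14\|h\|_4^4$. Integrating Eq. (S5) gives $\int_{s_a-1}^{s_a}\mathcal H\,ds\le C\delta^{3/2}$.

The variational derivative of $\mathcal H$ is $V=-\frac\delta2\nabla^2h+N(h)$. The drift of $h$ has the form $-c\mathcal PV+S$, where $\mathcal PS=S$ and $\|S\|^2\le C(\|h\|^2+\|h\|_4^4+\|R\|^2)$. On this interval, therefore,

$$
\mathcal H'\le-\|\mathcal PV\|^2+\|\mathcal PV\|\,\|S\|+C\epsilon K^4\le C(\mathcal H+\delta^{3/2}).
$$

Starting from a time in $[s_a-1,s_a]$ at which $\mathcal H\le C\delta^{3/2}$, we obtain the same bound at $s_a$. Since also $\|\nabla(v-\tilde v)\|\le C\delta^{1/2}$,

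$$
\|w-v\|+\|\nabla(w-v)\|\le C\delta^{1/4}\qquad\text{at }s=s_a. \tag{S7}
$$

In the limit, $I=|Z|^2$ is exponentially distributed with unit mean, and $|v|^2=aI/(1+aI)$. This proves Eq. (5).

### III. Convergence of the energy spectrum

Pointwise,

$$
|\mathbf u[w]-\mathbf u[v]|\le|\nabla(w-v)|+2|\nabla v|\min\big(1,|w-v|/|v|\big).
$$

The minimum tends to zero in probability, by Eq. (S7) and $\Pr(|v|\le x)\le Cx^2$. As $\|\nabla v\|_4\le C$, it follows that $\|\mathbf u[w]-\mathbf u[v]\|\to0$. A shell energy is half the squared norm of an orthogonal projection of $\mathbf u$. We may therefore replace $w$ by $v$.

The field $\mathbf u[v]$ is an almost everywhere continuous function of $(Z,\nabla Z)$, bounded by $C|\nabla Z|$. Its covariance thus converges to the one obtained from the Gaussian field on the plane with covariance $G$. By Lévy's continuity theorem, the spectral measures converge weakly.

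The limiting measure has a density. Indeed, $\mathbf u$ has zero mean, and each term of its Wiener chaos expansion [15] has a density, obtained by a weighted convolution of that of $Z$. The origin and the shell boundaries therefore carry no mass, and all shell energies converge. It remains to evaluate them on the plane.

### IV. Spectrum of the saturated field

Write $Z=\sqrt I\,e^{i\theta}$ and $f(I)=\sqrt{aI/(1+aI)}$. Up to a constant, the phase of $v$ is $\theta-\frac1{2\gamma}\ln(1+aI)$, so

$$
\mathbf u[v]=f(I)\nabla\theta-\frac{a\,f(I)}{2\gamma(1+aI)}\nabla I .
$$

The second term is the gradient of a function of $I$ and has no solenoidal part. This is why $F_a$ does not depend on $\gamma$.

At a single point, $Z$ and $\nabla Z$ are independent. Hence

$$
\langle|f(I)\nabla\theta|^2\rangle=\tfrac12\langle|\nabla Z|^2\rangle\int_0^\infty f(x)^2\,\frac{e^{-x}}x\,dx ,
$$

and we may expand $f$ in $L^2(x^{-1}e^{-x}dx)$. In terms of Laguerre polynomials, an orthogonal basis is $f_n(x)=xL^{(1)}_{n-1}(x)/n$ for $n\ge1$. These functions have squared norm $1/n$ and satisfy $f_n'=L_{n-1}$.

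The expansion coefficients are $\int_0^\infty fL^{(1)}_{n-1}e^{-x}dx$. They equal the $b_n$ of Eq. (4), because

$$
\frac{f(x)}x=\int_0^\infty e^{-\lambda x}\beta(\lambda/a)\,d\lambda,\qquad\int_0^\infty xL^{(1)}_{n-1}(x)\,e^{-(1+\lambda)x}dx=\frac{n\lambda^{n-1}}{(1+\lambda)^{n+1}} .
$$

Parseval's identity reads

$$
\sum_{n\ge1}\frac{b_n^2}n=\int_0^\infty\frac{a\,e^{-x}}{1+ax}\,dx=e^{1/a}\,\mathrm E_1(1/a). \tag{S8}
$$

Each field $f_n(I)\nabla\theta$ is smooth. Denote Wick ordering by colons, so that ${:}|Z|^{2j}{:}=(-1)^jj!\,L_j(I)$ [15]. The vorticity of this field is then

$$
\omega_n=-i\,L_{n-1}(I)\,\nabla\bar Z\times\nabla Z=\frac{(-1)^{n-1}}{i\,n\,n!}\;{:}\nabla(\bar Z^n)\times\nabla(Z^n){:}\,.
$$

In a correlation of two Wick products, only contractions between the two points survive. Different $n$ are thus uncorrelated. For equal $n$, contracting $Z^n$ at one point with $\bar Z^n$ at the other gives $n!\,G^n$. Therefore

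$$
\langle\omega_n(0)\,\omega_{n'}(\mathbf r)\rangle=\delta_{nn'}\,\frac2{n^2}\det\big[\partial_j\partial_lG^n\big]=\delta_{nn'}\,\frac1r\frac d{dr}\big(G^{2n-2}G'^2\big).
$$

The incompressible spectrum per unit area is the Fourier transform of this correlation, divided by $4\pi k$. An integration by parts turns it into

$$
\frac12\int_0^\infty G^{2n-2}\,G'^2\,J_1(kr)\,dr .
$$

We sum these nonnegative spectra with the weights $b_n^2$. Shell energies converge because $\sum_nb_nf_n(I)\nabla\theta$ converges in mean square. The sum may be taken inside the $r$ integral, which converges absolutely by the estimate following Eq. (14). This gives Eq. (6) and completes the proof of Theorem 1. ∎
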